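\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Carleman estimates across infinitely many interfaces]{Carleman estimates across infinitely many interfaces and null controllability of composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Carleman estimate for second order elliptic operators whose anisotropic leading coefficient is Lipschitz continuous along an ordered family of $C^{1,1}$ interfaces and has bounded variation across them. The interfaces may be infinitely many and may touch. For a sequence of parallel interfaces, summability of the jumps turns out to be the exact condition for unique continuation in dimension at least three. We deduce H\"older propagation of smallness and null controllability for composite media, with constants independent of the distances between the interfaces.
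\end{abstract}

\maketitle

\section{Introduction}

This paper is about Carleman estimates and quantitative unique continuation for the operator
\[
\LL u=\dive(A(z)\nabla u),\qquad z\in\RR^n,
\]
when the symmetric, uniformly elliptic matrix $A$ jumps across infinitely many interfaces, or across interfaces that touch. We first recall the notions involved and what is known about them. Full accounts are in \cite{ARRV} and \cite{Le}.

The unique continuation property says that a solution of $\LL u=0$ in a connected open set $\Omega$ cannot vanish on a ball $B$ without vanishing identically. Its quantitative form is the H\"older propagation of smallness
\begin{equation}\label{holder}
\|u\|_{L^2(K)}\le C\|u\|_{L^2(B)}^{\alpha}\|u\|_{L^2(\Omega)}^{1-\alpha},\qquad K\subset\Omega\text{ compact}.
\end{equation}
Estimates of this type also give null controllability of $\partial_t-\LL$, by the method of Lebeau and Robbiano \cite{LR}. For Lipschitz $A$, inequality \eqref{holder} follows from a Carleman estimate. For H\"older continuous $A$ and $n\ge3$, even unique continuation may fail \cite{Pl}, \cite{MiK}, \cite{Ma}. See \cite{Je} for recent results on continuous coefficients below the Lipschitz threshold.

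\bigskip

Suppose now that $A$ jumps across one interface. Carleman estimates were obtained in \cite{DOP} under a sign condition on the jump, in \cite{LRR} for general smooth scalar coefficients, in \cite{LRL} for smooth matrices, and in \cite{DCFLVW} for Lipschitz matrices. Francini and Vessella \cite{FV} treated parabolic operators with Lipschitz matrices. The corresponding forms of \eqref{holder} are in \cite{FLVW} and \cite{CW}. Finitely many separated interfaces can be crossed one after the other, but the constants obtained in this way degenerate as the interfaces multiply or approach each other.

The natural class containing such limits is $BV$. In one dimension, null controllability and Carleman estimates for $BV$ coefficients were proved in \cite{FCZ} and \cite{LeR}. In higher dimension, \cite{BDLR} obtains null controllability in a cylinder by separation of variables, for coefficients that are $BV$ in the axial variable. Le Rousseau and Lerner \cite[Section 1]{LRL} describe the Carleman estimate for $BV$ matrices as a wide open question, and the case of a sequence of parallel interfaces is among the open problems of \cite[Section 10.4]{Le}. Touching interfaces are a standard feature of composite materials \cite{LV}. For finitely many of them unique continuation is easy, since one can go around the contact points, but this does not give \eqref{holder} at those points.

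\bigskip

We prove the Carleman estimate when the variation of $A$ is carried by an ordered family of $C^{1,1}$ graphs (Theorem \ref{main}). There is no restriction on the number of graphs, on their distances, on the sign or anisotropy of the jumps, or on the size of the total variation. A Cantor part is allowed. In particular the theorem covers matrices $A(x,y)$ that are Lipschitz in $x\in\RR^{n-1}$ and $BV$ in $y\in\RR$. It has the following consequences.
\begin{itemize}
\item Summable jumps on a sequence of parallel planes give uniqueness across the limit plane (Corollary \ref{unique}). For $n\ge3$, every nonsummable sequence of bounds on the jumps admits a counterexample (Theorem \ref{counter}). This settles the problem of infinitely many parallel jumps.
\item Inequality \eqref{holder} holds for finitely many ordered interfaces, uniformly in their distances, and for any nowhere dense family of parallel interfaces with finite total variation (Theorem \ref{prop}).
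\item In both cases the heat equation is null controllable from any open set in any time (Theorem \ref{control}).
\end{itemize}
We do not treat arbitrary $BV$ matrices. Also, when the interfaces are dense we propagate smallness across the layers but not along them.

The starting point is the scheme of \cite{FV}, which goes back to \cite{DCFLVW}. The weight has a normal slope that jumps at the interface. Coefficients depending only on the normal variable are handled by the tangential Fourier transform, and general coefficients by a partition of unity tied to the large parameter $\tau$. In Step 1 (Section \ref{step1}) we run this scheme only in a layer of thickness of order $1/\tau$. At that scale every ordered family of $C^{1,1}$ graphs is almost flat; a similar observation underlies the gradient bounds of \cite{LV}. In Step 2 (Section \ref{step2}) we treat small total variation. We regularize the coefficient at the scale $1/\tau$, an idea familiar from \cite{CDS}, and make the weight convex in proportion to the local variation. In Step 3 (Section \ref{step3}) we glue slabs of small variation by means of Step 1, multiplying the slope of the weight by a large factor each time. Sections \ref{regions} and \ref{null} contain the applications. The counterexample, an adaptation of \cite{Pl}, \cite{MiK} and \cite{Ma}, is in the Appendix.

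\section{Notations and statement of the main theorem}\label{notation}

\subsection{General notations}
Let $n\ge2$ and $z=(x,y)\in\RR^{n-1}\times\RR$. Balls in $\RR^n$ and $\RR^{n-1}$ are denoted by $B_r(z)$ and $B'_r(x)$, and the center is omitted when it is $0$. We put $\Sigma=\RR^{n-1}\times(-2,2)$ and $t_+=\max\{t,0\}$. Functions are real valued, matrices carry the operator norm, and $\|u\|_O$ is the norm in $L^2(O)$. For $\tau\ge1$ let
\[
e_\tau(u)=|\nabla u|^2+\tau^2u^2,\qquad \rho(t)=(1+|t|)^{-3},\qquad \Theta_\tau(t)=\tau+\tau^2\rho(\tau t).
\]
Leading matrices are symmetric and satisfy, for a given $\lambda_0\in(0,1]$,
\begin{equation}\label{ell}
\lambda_0|\zeta|^2\le A(z)\zeta\cdot\zeta\le\lambda_0^{-1}|\zeta|^2,\qquad\zeta\in\RR^n.
\end{equation}
A constant is \emph{universal} if it depends only on $n$ and $\lambda_0$. In Sections \ref{step1}--\ref{step3}, the letter $C$ without subscript denotes universal constants. Equations are understood in the weak sense, which includes the transmission conditions.

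\subsection{Layered coefficients and weight}
\begin{defi}\label{layered}
Let $Q=B'\times I$, where $B'$ is a ball or $\RR^{n-1}$ and $I$ is an open interval. Let $M>0$ and $V\ge1$. A matrix $A$ satisfying \eqref{ell} is \emph{$(M,V)$-layered} in $Q$ if there are functions $g_s\in C^{1,1}(B')$, $0\le s\le V$, with
\begin{equation}\label{order}
g_s\le g_{s'}\quad\text{for }s\le s',\qquad|\nabla g_s|+|\nabla^2g_s|\le M,
\end{equation}
such that, for $z,z'$ outside a null set,
\begin{equation}\label{bv}
|A(z)-A(z')|\le M|z-z'|+|S(z)-S(z')|,\quad\text{where } S(x,y)=\big|\{s:g_s(x)<y\}\big|.
\end{equation}
The graphs of the $g_s$ are the \emph{interfaces}. We call $A$ \emph{normalized} if $Q=\Sigma$, $g_0\equiv-1$ and $g_V\equiv1$.
\end{defi}

The last term in \eqref{bv} is the measure of the set of interfaces that separate $z$ from $z'$. A jump of size $j$ corresponds to an interval of length $j$ on which $g_s$ does not depend on $s$.

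\begin{rem}\label{examples}
(i) If the $g_s$ are constants, $S$ is a monotone function of $y$, and every bounded monotone function arises in this way, up to a constant and a countable set. Hence $A$ is layered if it is uniformly Lipschitz in $x$ and $y\mapsto A(\cdot,y)\in L^\infty$ has bounded variation. This is the case if $A$ is uniformly Lipschitz in each of the slabs determined by planes $y=y_l$, $y_l\uparrow y_\infty$, and $y=y_\infty$, and the sup norms of its jumps are summable.

(ii) Let $m$ ordered $C^{1,1}$ graphs, which may touch, divide $Q$ into $m+1$ regions. Suppose that in each region $A$ is the restriction of a Lipschitz matrix on $Q$. Then $A$ is layered with $V=m/\lambda_0$.
\end{rem}

For a normalized $A$, a number $\beta>0$ and $0\le a<b\le V$, let
\[
W_{a,b}(x,y)=p\big((y-g_a(x))_+\big)+\beta\int_a^b(y-g_s(x))_+\,ds,\qquad p(t)=2t+\frac{t^2}{8}.
\]
Given an integer $N$ and numbers $1=\alpha_0\le\alpha_1\le\dots\le\alpha_{N-1}$, our weight is
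\begin{equation}\label{weight}
\Phi=\psi+W,\qquad W=\sum_{j=0}^{N-1}\alpha_jW_{s_j,s_{j+1}},\qquad s_j=jV/N,
\end{equation}
where $\psi\in C^{1,1}(\Sigma)$ is any function such that
\begin{equation}\label{psi}
|\nabla\psi|+|\nabla^2\psi|\le\delta_0.
\end{equation}
We say that $(u,f,F)$ is a \emph{solution supported in} a closed set $K\subset\Sigma$ if $u\in H^1(\Sigma)$, $f\in L^2(\Sigma)$ and $F\in L^2(\Sigma;\RR^n)$ vanish outside a compact subset of $K$ and $\LL u=f+\dive F$.

\begin{theo}\label{main}
There exist universal constants $\delta_0,\beta>0$, and constants $N$, $\alpha_j$, $\tau_0$, $C$ depending only on $n,\lambda_0,V$, with the following property. Let $A$ be a normalized $(\delta_0,V)$-layered matrix and let $\Phi$ be given by \eqref{weight}, \eqref{psi}. Then, for $\tau\ge\tau_0$ and every solution $(u,f,F)$ supported in $\{|y|\le1\}$,
\begin{equation}\label{carleman}
\int\big(\tau|\nabla u|^2+\tau^3u^2\big)e^{2\tau\Phi}dz\le C\int\big(f^2+\tau^2|F|^2\big)e^{2\tau\Phi}dz.
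\end{equation}
\end{theo}

\begin{rem}
The smallness of $\delta_0$ is only a choice of scale: near any point, every layered matrix takes this form after an affine change of variables (Lemma \ref{scale}). Bounded lower order terms can be added to $\LL$ by increasing $\tau_0$.
\end{rem}

Until the end of Section \ref{step3}, $A$ is as in Theorem \ref{main}, with $\delta_0\le1/8$ to be chosen. We use two elementary facts. First, we can write
\begin{equation}\label{ext}
A(z)=\bA(z,S(z)),\qquad|\bA(z,s)-\bA(z',s')|\le n\big(\delta_0|z-z'|+|s-s'|\big),
\end{equation}
where $\bA$ is defined on $\Sigma\times[0,V]$ and satisfies \eqref{ell}. Indeed, by \eqref{bv} each entry of $A$ is $1$-Lipschitz on the graph of $S$ for the distance $\delta_0|z-z'|+|s-s'|$. Extend the entries by McShane's formula, and project, in the Frobenius norm, onto the convex set of symmetric matrices satisfying \eqref{ell}. We take \eqref{ext} as the definition of $A$ at every point. Second, if $\LL u=f+\dive F$ and $\chi$ is Lipschitz, then
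\begin{equation}\label{cut}
\LL(\chi u)=f_\chi+\dive F_\chi,\qquad f_\chi=\chi f+(A\nabla u-F)\cdot\nabla\chi,\qquad F_\chi=\chi F+uA\nabla\chi.
\end{equation}

\section{Step 1: an estimate in a thin layer}\label{step1}

Fix a member $g$ of the family $(g_s)$, put $d=y-g(x)$, and let $\phi=\phi(x)$ be Lipschitz. For a solution $(u,f,F)$ supported in $\{|y|\le1\}$ define
\begin{equation}\label{E}
E(t_1,t_2)=\int_{t_1<\tau d<t_2}e_\tau(u)e^{2\tau\phi}dz,\qquad D=\int_{|\tau d|<2}\big(f^2+\tau^2|F|^2\big)e^{2\tau\phi}dz.
\end{equation}

\begin{pr}\label{thin}
For every $\eps\in(0,1)$ there are $\delta_\eps>0$ and $C_\eps$ depending only on $n,\lambda_0,\eps$, and $\tau_\eps\ge2$ depending also on $V$, such that, if $|\nabla\phi|\le\delta_\eps$ and $\tau\ge\tau_\eps$, then
\[
E(-1,1)\le\eps E(-2,-1)+C_\eps\big(E(1,2)+\tau^{-2}D\big).
\]
\end{pr}

\subsection{Leading coefficient depending on $y$ only}
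Let $\Sigma^+=\RR^{n-1}\times(1,2)$.

\begin{lemma}\label{model}
Let $B^0=B^0(y)$ be measurable and satisfy \eqref{ell}. Let $w\in H^1(\Sigma)$ and $f,F,G\in L^2(\Sigma)$ vanish for large $|x|$, and let $\dive(B^0\nabla w)=f+\dive(F+G)$ in $\Sigma$. Then, for every $K\ge1$,
\[
\|w\|_\Sigma\le K^{-1}\|\nabla w\|_\Sigma+C_K\big(\|w\|_{H^1(\Sigma^+)}+\|f\|_\Sigma+\|F\|_\Sigma+\|G\|_{L^1(\Sigma)}\big),
\]
where $C_K$ depends only on $n,\lambda_0,K$.
\end{lemma}

\begin{proof}
Write $B^0=\left(\begin{smallmatrix}B'&c\\c^T&b\end{smallmatrix}\right)$, $H=(H',H_n)=F+G$ and $q=(B^0\nabla w-H)\cdot e_n$. After the Fourier transform in $x$ the equation becomes
\[
b\,\partial_y\hat w=\hat q-i(c\cdot\xi)\hat w+\hat H_n,\qquad
\partial_y\hat q=\hat f+(B'\xi\cdot\xi)\hat w-i(c\cdot\xi)\partial_y\hat w+i\xi\cdot\hat H'.
\]
Thus, for almost every $|\xi|\le K$, the vector $U=(\hat w,\hat q)$ is absolutely continuous in $y$ and $|\partial_yU|\le CK^2(|U|+|\hat f|+|\hat H|)$. Apply Gronwall's lemma from a point $y_0$ and average over $y_0\in(1,2)$. This gives
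\[
\sup_{|y|<2}|\hat w(\xi,y)|\le C_K\int_1^2\big(|\hat w|+|\partial_y\hat w|\big)dy+C_K\int_{-2}^2\big(|\hat f|+|\hat F|+|\hat G|\big)dy.
\]
Take the $L^2$ norm over $|\xi|\le K$. For $G$ use $\int|\hat G(\xi,y)|dy\le\|G\|_{L^1}$, and for the other terms Plancherel's theorem. The part of $w$ with $|\xi|>K$ has norm at most $K^{-1}\|\nabla_xw\|_\Sigma$.
\end{proof}

\subsection{Partition of unity and proof of Proposition \ref{thin}}
In the variables $X=\tau x$, $Y=\tau d$, the layer $\{|\tau d|<2\}$ becomes $\Sigma$, and
\[
\dive(B\nabla u)=\tilde f+\dive\tilde F,\qquad B=JAJ^T,\quad\tilde f=\tau^{-2}f,\quad\tilde F=\tau^{-1}JF,
\]
where $J=\left(\begin{smallmatrix}I&0\\-\nabla g^T&1\end{smallmatrix}\right)$. The matrix $B$ satisfies \eqref{ell} with $\lambda_0/4$.

We first show that $B$ is almost independent of $X$. Let $h_s(X)=\tau(g_s-g)(X/\tau)$, so that $S=|\{s:h_s(X)<Y\}|$. By \eqref{order}, $h_s$ has constant sign on $\RR^{n-1}$ and $|\nabla^2h_s|\le2/\tau$. A function $h\ge0$ with $|\nabla^2h|\le L$ satisfies $|\nabla h|^2\le2Lh$ by Taylor's formula (Glaeser's inequality). So $|h_s|^{1/2}$ is Lipschitz with constant $\tau^{-1/2}$. For $|X-X_0|\le R$ it follows that
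\[
\int_{-2}^2\big|\mathbf 1_{h_s(X)<Y}-\mathbf 1_{h_s(X_0)<Y}\big|dY=\big|\min\{|h_s(X)|,2\}-\min\{|h_s(X_0)|,2\}\big|\le3R\tau^{-1/2}.
\]
Let $R\ge1$, $Z_R=B'_R(X_0)\times(-2,2)$ and $B^0(Y)=B(X_0,Y)$. Integrating in $s$, and using \eqref{ext}, the Lipschitz continuity of $\nabla g$ and the boundedness of $B$, we get
\begin{equation}\label{flat}
\|B-B^0\|^2_{Z_R}\le CVR^n\tau^{-1/2}.
\end{equation}

Take $\chi=\chi(X)$ equal to $1$ on $B'_{R/2}(X_0)$ and supported in $B'_R(X_0)$, with $0\le\chi\le1$ and $|\nabla\chi|\le4/R$. By \eqref{cut}, $w=\chi u$ satisfies
\[
\dive(B^0\nabla w)=\tilde f_\chi+\dive(\tilde F_\chi+G),\qquad G=(B^0-B)\nabla w,
\]
and $\|G\|_{L^1}\le C\|B-B^0\|_{Z_R}\|u\|_{H^1(Z_R)}$. Lemma \ref{model} and \eqref{flat} give
\begin{align*}
\|u\|_{Z_{R/2}}\le{}&\Big(\frac CK+\frac{C_K}R+C_KV^{1/2}R^{n/2}\tau^{-1/4}\Big)\|u\|_{H^1(Z_R)}\\
&+C_K\big(\|u\|_{H^1(Z_R\cap\Sigma^+)}+\|\tilde f\|_{Z_R}+\|\tilde F\|_{Z_R}\big).
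\end{align*}
Given $\eta>0$, choose $K$, then $R$, then $\tau_\eps$ so that the first bracket is at most $\eta$. Only $\tau_\eps$ depends on $V$. Put $\delta_\eps=1/R$, so that $\tau\phi$ oscillates by at most $2$ on $Z_R$. Square the inequality, multiply by the value of $e^{2\tau\phi}$ at $X_0$, and sum over $X_0\in(R/\sqrt n)\mathbb Z^{n-1}$. The cells $Z_{R/2}$ cover $\Sigma$, and the overlap of the cells $Z_R$ is bounded in terms of $n$. In the original variables we obtain
\[
\tau^2\int_{|\tau d|<2}u^2e^{2\tau\phi}dz\le C\eta^2E(-2,2)+C_\eta\big(E(1,2)+\tau^{-2}D\big).
\]
Now test the equation with $\zeta(\tau d)^2e^{2\tau\phi}u$, where $\zeta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. This gives the Caccioppoli inequality
\[
E(-1,1)\le C\tau^2\int_{|\tau d|<2}u^2e^{2\tau\phi}dz+C\tau^{-2}D.
\]
Hence, for $\eta$ small in terms of $n,\lambda_0,\eps$,
\[
E(-1,1)\le\tfrac\eps2E(-2,2)+C_\eta\big(E(1,2)+\tau^{-2}D\big).
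\]
Split $E(-2,2)$ into its three parts and absorb the middle one.\qed

\section{Step 2: Carleman estimate in a slab of small variation}\label{step2}

\begin{pr}\label{small}
There are universal constants $\delta_1,\beta,\eps_0,\tau_*,C$, with $\beta\eps_0\le1$, such that the following holds. Let $\delta_0\le\delta_1$, $0<b-a\le\eps_0$ and $\tau\ge\tau_*$, and let $\psi$ satisfy \eqref{psi}. Then every solution supported in $\{g_a\le y\le g_b\}$ satisfies
\[
\int\big(\Theta_\tau(y-g_a)+\Theta_\tau(y-g_b)\big)e_\tau(u)e^{2\tau(\psi+W_{a,b})}dz\le C\int\big(f^2+\tau^2|F|^2\big)e^{2\tau(\psi+W_{a,b})}dz.
\]
\end{pr}

Within distance $1/\tau$ of the faces of the slab, the factor on the left is of order $\tau^2$ rather than $\tau$. This gain is what Step 3 uses.

\subsection{Lipschitz coefficients and weights of variable convexity}
The next lemma is the classical integration by parts, with the convexity $\theta$ allowed to vary. For sources in divergence form compare \cite{IP}.

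\begin{lemma}\label{classical}
There are universal constants $\kappa\in(0,1)$ and $C_*$ with the following property. Let $\tau\ge1$ and $\varphi\in C^{1,1}(\Sigma)$. Let the function $\theta>0$ and the matrix $B$ be Lipschitz in $\Sigma$, with $B$ satisfying \eqref{ell}. Assume that, almost everywhere,
\begin{gather}
|\nabla_x\varphi|\le\kappa\tau,\qquad\tau/8\le\partial_y\varphi\le5\tau,\qquad|\nabla^2\varphi-\tau\theta\,e_n\otimes e_n|\le\kappa\tau\theta,\label{h1}\\
|\nabla B|\le\kappa\theta,\qquad|\nabla\theta|\le\kappa\tau\theta,\qquad\theta\le\kappa\tau.\label{h2}
\end{gather}
If $u\in H^1$ and $f,F\in L^2$ have compact support in $\{|y|\le1\}$ and $\dive(B\nabla u)=f+\dive F$, then
\[
\int\tau\theta\,e_\tau(u)e^{2\varphi}dz\le C_*\int\big(f^2+\tau^2|F|^2\big)e^{2\varphi}dz.
\]
\end{lemma}

\begin{proof}
First let $F=0$, and allow any compact support in $\Sigma$. By elliptic regularity $v=e^\varphi u\in H^2$. Put $Z=B\nabla\varphi$, $q=Z\cdot\nabla\varphi$ and $\mu=\tau\theta B_{nn}$. Then
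\begin{equation}\label{split}
e^\varphi f=P_1v-2P_2v+(2\mu-\dive Z)v,
\end{equation}
where $P_1v=\dive(B\nabla v)+qv$ and $P_2v=Z\cdot\nabla v+\mu v$. Integration by parts shows that $I=-\int P_1v\,P_2v\,dz$ is the integral of
\begin{multline*}
\sum_{j,l}(B\nabla v)_j\,\partial_jZ_l\,\partial_lv-\tfrac12\big((Z\cdot\nabla)B\big)\nabla v\cdot\nabla v+vB\nabla v\cdot\nabla\mu\\
+\big(\mu-\tfrac12\dive Z\big)\big(B\nabla v\cdot\nabla v-qv^2\big)+\tfrac12(Z\cdot\nabla q)v^2.
\end{multline*}
By \eqref{h1} and \eqref{h2} we have $q\ge\lambda_0\tau^2/64$, $Z_n^2=B_{nn}q+O(\kappa\tau^2)$ and
\begin{gather*}
\partial_jZ_l=\tau\theta\,\delta_{jn}B_{ln}+O(\kappa\tau\theta),\qquad\dive Z=\mu+O(\kappa\tau\theta),\qquad(Z\cdot\nabla)B=O(\kappa\tau\theta),\\
\tfrac12Z\cdot\nabla q=\tau\theta Z_n^2+O(\kappa\tau^3\theta)=\mu q+O(\kappa\tau^3\theta),\qquad\nabla\mu=O(\kappa\tau^2\theta).
\end{gather*}
So the integrand equals
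\[
\tau\theta(Be_n\cdot\nabla v)^2+\tfrac12\mu\big(B\nabla v\cdot\nabla v+qv^2\big)+O(\kappa)\,\tau\theta\,e_\tau(v),
\]
and $I\ge C^{-1}\int\tau\theta\,e_\tau(v)dz$ if $\kappa$ is small. On the other hand, by \eqref{split} and $\theta\le\kappa\tau$,
\[
4I\le\int(P_1v-2P_2v)^2dz\le2\int f^2e^{2\varphi}dz+C\kappa\int\tau^3\theta v^2dz.
\]
The last term is absorbed for small $\kappa$. Since $e_\tau(u)e^{2\varphi}\le Ce_\tau(v)$, the case $F=0$ is proved.

For general $F$, take $\chi\in C_0^\infty(\Sigma)$ equal to $1$ near the supports of $u,f,F$, with $|\chi|+|\nabla\chi|+|\nabla^2\chi|\le C$. Let $O\Subset\Sigma$ be an open set containing its support, and let $w\in H^1_0(O)$ solve
\[
\dive(B\nabla w)-L\tau^2w=\dive F.
\]
Test with $e^{2\varphi}w$. Since $|\nabla\varphi|\le6\tau$, for a large universal $L$ we get
\begin{equation}\label{agmon}
\int_Oe_\tau(w)e^{2\varphi}dz\le C\int|F|^2e^{2\varphi}dz.
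\end{equation}
Moreover
\[
\dive\big(B\nabla(u-\chi w)\big)=f-L\tau^2\chi w-2B\nabla\chi\cdot\nabla w-w\dive(B\nabla\chi),
\]
and the square of the right side is at most $C(f^2+\tau^2e_\tau(w))$. Apply the first case to $u-\chi w$. Since $\tau\theta\,e_\tau(\chi w)\le C\tau^2e_\tau(w)$, the conclusion follows from \eqref{agmon}.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
Let $k(t)=t_++\frac12(1+|t|)^{-1}$. This function is $C^2$, and
\[
k''=\rho,\qquad0<k'<1,\qquad|k'(t)-\mathbf 1_{t>0}|=\tfrac12(1+|t|)^{-2},\qquad|\rho'|\le3\rho.
\]
Let $\nu$ be the measure on $[a,b]$ equal to $\beta\,ds$ plus unit masses at $a$ and $b$. As $\beta\eps_0\le1$, its mass is at most $3$. With $\sigma=\kappa\tau/6$ and $t_s=\sigma(y-g_s(x))$, define in $\Sigma$
\begin{gather*}
\varphi=\tau\Big(\psi+(y-g_a)+\frac{(y-g_a)^2}8+\frac1\sigma\int k(t_s)\,d\nu(s)\Big),\\
\theta=\frac14+\sigma\int\rho(t_s)\,d\nu(s),\qquad B=\bA\Big(z,\,a+\int_a^bk'(t_s)\,ds\Big).
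\end{gather*}

We check the hypotheses of Lemma \ref{classical}. Since $|y-g_a|<3$ and $\delta_0\le1/8$, we have $\tau/8\le\partial_y\varphi\le5\tau$. Since $\nabla(y-g_s)=e_n+O(\delta_0)$, $|\nabla^2g_s|\le\delta_0$ and $\theta\ge1/4$, differentiation gives
\[
|\nabla_x\varphi|\le C\delta_0\tau,\qquad|\nabla^2\varphi-\tau\theta\,e_n\otimes e_n|\le C\delta_0\tau\theta,\qquad|\nabla\theta|\le6\sigma\theta=\kappa\tau\theta.
\]
Also $\theta\le\frac14+3\sigma\le\kappa\tau$ for $\tau\ge\tau_*:=1/\kappa$. By \eqref{ext},
\[
|\nabla B|\le C\Big(\delta_0+\sigma\int_a^b\rho(t_s)ds\Big)\le C(\delta_0+\beta^{-1})\theta.
\]
So \eqref{h1} and \eqref{h2} hold once $\delta_1$ is small and $\beta$ is large. We fix these two constants.

In the open slab $\{g_a<y<g_b\}$ we have $S=a+\int_a^b\mathbf 1_{t_s>0}\,ds$. There, by \eqref{ext} and the Cauchy--Schwarz inequality,
\[
\tau^2|A-B|^2\le n^2\tau^2\Big(\int_a^b(1+|t_s|)^{-2}ds\Big)^2\le n^2\tau^2\eps_0\int_a^b\rho(t_s)ds\le\frac{6n^2\eps_0}{\beta\kappa}\,\tau\theta.
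\]
Outside the open slab $\nabla u=0$ almost everywhere. Apply Lemma \ref{classical} to
\[
\dive(B\nabla u)=f+\dive\big(F+(B-A)\nabla u\big).
\]
If $\eps_0$ is small, the term containing $B-A$ is absorbed, and
\[
\int\tau\theta\,e_\tau(u)e^{2\varphi}dz\le C\int\big(f^2+\tau^2|F|^2\big)e^{2\varphi}dz.
\]
In the slab, $0\le\varphi-\tau(\psi+W_{a,b})\le9/\kappa$, because $0\le k(t)-t_+\le1/2$. Finally, the masses of $\nu$ at $a$ and $b$ give $\Theta_\tau(y-g_a)+\Theta_\tau(y-g_b)\le C\tau\theta$.\qed

\section{Step 3: Carleman estimate for arbitrary variation}\label{step3}

Let $N$ be the least integer with $V/N\le\eps_0$, and write $\gamma_j=g_{s_j}$, $W_j=W_{s_j,s_{j+1}}$. In $\Sigma$ we have
\[
2(y-\gamma_j)_+\le W_j\le4(y-\gamma_j)_+,\qquad0\le\partial_yW_j\le15/4.
\]
We construct functions $U_{N-1}=W_{N-1}$ and $U_j=W_j+\Lambda_jU_{j+1}$, with $\Lambda_j\ge1$, and prove the following statement by descending induction on $j$.

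\smallskip
\noindent$(P_j)$ \emph{There are $K_j,C_j,\tau_j'$ such that $2(y-\gamma_j)_+\le U_j\le K_j(y-\gamma_j)_+$ and
\begin{equation}\label{Pj}
\int\Theta_\tau(y-\gamma_j)e_\tau(u)e^{2\tau(\psi+U_j)}dz\le C_j\int\big(f^2+\tau^2|F|^2\big)e^{2\tau(\psi+U_j)}dz
\end{equation}
for all $\tau\ge\tau_j'$, all $\psi$ satisfying \eqref{psi}, and all solutions supported in $\{\gamma_j\le y\le1\}$.}
\smallskip

The numbers $\Lambda_j,K_j,C_j,\tau_j'$ will depend only on $n,\lambda_0,V$. Statement $(P_0)$ implies Theorem \ref{main}, with $\alpha_j=\Lambda_0\cdots\Lambda_{j-1}$. Statement $(P_{N-1})$ is contained in Proposition \ref{small}.

Assume $(P_{j+1})$, and let $\Lambda=\Lambda_j$ be a large number to be chosen. The bounds on $U_j$ hold with $K_j=4+\Lambda K_{j+1}$. Let $(u,f,F)$ and $\psi$ be as in $(P_j)$, and put
\begin{gather*}
g=\gamma_{j+1},\qquad d=y-g,\qquad\Phi^-=\psi+W_j,\qquad\Phi=\Phi^-+\Lambda U_{j+1},\\
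\phi(x)=\Phi^-(x,g(x)),\qquad\DD=\int\big(f^2+\tau^2|F|^2\big)e^{2\tau\Phi}dz.
\end{gather*}
Note that $\Phi\ge\Phi^-$, with equality for $d\le0$. For $d\ge0$, the function $W_j$ coincides with
\[
\widetilde W=p(y-\gamma_j)+\beta\int_{s_j}^{s_{j+1}}(y-g_s)\,ds,
\]
which satisfies $|\nabla\widetilde W|+|\nabla^2\widetilde W|\le C$ in $\Sigma$. In particular $\phi(x)=(\psi+\widetilde W)(x,g(x))$, and
\begin{equation}\label{compare}
|\nabla\phi|\le10\delta_0,\qquad\tau|\Phi^--\phi|\le8\quad\text{for }|\tau d|<2.
\end{equation}
Define $E$ and $D$ by \eqref{E}. Then $D\le C\DD$.

\subsection{Estimate below the interface}
Let $\chi=\min\{1,(-\tau d)_+\}$. The solution $(\chi u,f_\chi,F_\chi)$ is supported in $\{\gamma_j\le y\le\gamma_{j+1}\}$, and
\[
f_\chi^2+\tau^2|F_\chi|^2\le C\big(f^2+\tau^2|F|^2\big)+C\tau^2e_\tau(u)\mathbf 1_{-1<\tau d<0}.
\]
Proposition \ref{small} and \eqref{compare} give
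\[
I_-:=\int_{\tau d<-1}\big(\Theta_\tau(y-\gamma_j)+\Theta_\tau(d)\big)e_\tau(u)e^{2\tau\Phi}dz\le C\big(\DD+\tau^2E(-1,1)\big).
\]
Since $\Theta_\tau(d)\ge\tau^2/27$ for $|\tau d|<2$, we also have $\tau^2E(-2,-1)\le CI_-$. These constants are universal and do not depend on $\delta_0\le\delta_1$. We now apply Proposition \ref{thin} with a universal $\eps$, so small that the resulting multiple of $I_-$ can be absorbed, and we fix
\[
\delta_0=\min\{\delta_1,\delta_\eps/10,1/8\}.
\]
This choice is the same for all $j$. For $\tau\ge\max\{\tau_*,\tau_\eps\}$ we obtain
\begin{equation}\label{below}
I_-+\tau^2E(-1,1)\le C\big(\DD+\tau^2E(1,2)\big).
\end{equation}

\subsection{Estimate above the interface}
Let $T=\Lambda\tau$ and $\psi_+=(\psi+\widetilde W)/\Lambda$. If $\Lambda$ exceeds a universal constant, $\psi_+$ satisfies \eqref{psi}. Moreover $T(\psi_++U_{j+1})=\tau\Phi$ for $d\ge0$. Now let $\chi=\min\{1,(Td)_+\}$. The solution $(\chi u,f_\chi,F_\chi)$ is supported in $\{\gamma_{j+1}\le y\le1\}$, and
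\[
f_\chi^2+T^2|F_\chi|^2\le C\Lambda^2\big(f^2+\tau^2|F|^2\big)+C\Lambda^4\tau^2e_\tau(u)\mathbf 1_{0<Td<1}.
\]
For $0<Td<1$ we have $\tau\Phi\le\tau\phi+8+K_{j+1}$, a bound independent of $\Lambda$. Also $\Theta_T\ge\Lambda^{-1}\Theta_\tau$ and $e_T(u)\ge e_\tau(u)$. So, for $\tau\ge\tau'_{j+1}$, statement $(P_{j+1})$ with $T$ and $\psi_+$ gives
\begin{equation}\label{above}
I_+:=\int_{\tau d>1}\Theta_\tau(d)e_\tau(u)e^{2\tau\Phi}dz\le CC_{j+1}e^{2K_{j+1}}\Lambda^5\big(\DD+\tau^2E(-1,1)\big).
\end{equation}
For $1<\tau d<2$ we have $U_{j+1}\ge2/\tau$, hence $\tau\Phi\ge\tau\phi-8+2\Lambda$. Therefore
\begin{equation}\label{gain}
\tau^2E(1,2)\le Ce^{-4\Lambda}I_+.
\end{equation}

\subsection{Conclusion}
By \eqref{below}, \eqref{gain} and \eqref{above},
\[
I_-+\tau^2E(-1,1)\le C\DD+CC_{j+1}e^{2K_{j+1}}\Lambda^5e^{-4\Lambda}\big(\DD+\tau^2E(-1,1)\big).
\]
Fix $\Lambda$ so large that the coefficient of the last bracket is at most $1/2$. Absorbing, and using \eqref{above} once more, we find $I_-+\tau^2E(-1,1)+I_+\le C'\DD$, with $C'$ depending only on $n,\lambda_0,V$.

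These three terms control the left side of \eqref{Pj}. On $\{\tau d<-1\}$ this is clear. On $\{|\tau d|<1\}$ we use $\Theta_\tau\le2\tau^2$ and $\tau\Phi\le\tau\phi+8+\Lambda K_{j+1}$. On $\{\tau d>1\}$ we have $y-\gamma_j\ge d>0$, so $\Theta_\tau(y-\gamma_j)\le\Theta_\tau(d)$. This proves $(P_j)$, and with it Theorem \ref{main}.\qed

\section{Three-region inequality and propagation of smallness}\label{regions}

In this section $u\in H^1$ solves
\begin{equation}\label{eq}
\dive(A\nabla u)+cu=0,
\end{equation}
with $c$ bounded. We put $\CC=B_1'\times(-1/2,1/2)$.

\begin{theo}\label{three}
There are $h\in(0,1/4)$ and $\delta\in(0,h/2)$, depending only on $n,\lambda_0,V$, with the following property. Let $A$ be normalized and $(\delta,V)$-layered, let $|c|\le1$, and let $u$ solve \eqref{eq} in $\CC$. If $-h\le y_1<y_2\le h$ and $\mathcal S=B'_{7/8}\times(y_1,y_2)$, then
\[
\|u\|_{B_h}\le C\|u\|_{\mathcal S}^{3/5}\|u\|_\CC^{2/5},
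\]
where $C$ depends only on $n,\lambda_0,V$ and $y_2-y_1$.
\end{theo}

\begin{proof}
Let $\delta\le\delta_0$. For $|y|<1$, the function $W$ in \eqref{weight} satisfies $2\le\partial_yW\le K$ and $|\nabla_xW|\le K\delta$, with $K=K(n,\lambda_0,V)$. Take
\[
\psi=-\tfrac{\delta_0}2\big(\sqrt{1+|x|^2}-1\big)-W(0),\qquad\eta=\delta_0/100,
\]
and choose $h$ and $\delta<h/2$ with $K\delta+Kh+h\le\eta$. Then $\Phi\ge-\eta$ in $B_h$. In $\CC\cap\{y\le h\}$ we have $\Phi\le\eta$, and even $\Phi\le-4\eta$ if $|x|\ge1/2$ or $y\le-1/4$.

Let $(y_1',y_2')$ be the middle third of $(y_1,y_2)$, and let $\chi=\chi_1(x)\chi_2(y)$ be a smooth cutoff. Here $\chi_1=1$ on $B'_{1/2}$ and $\chi_1=0$ outside $B'_{3/4}$, while $\chi_2=1$ on $[-1/4,y_1']$ and $\chi_2=0$ outside $[-3/8,y_2']$. Apply \eqref{carleman} to $\chi u$, using \eqref{cut}, and absorb the term $c\chi u$. At each point of the support of $\nabla\chi$, either $\Phi\le-4\eta$, or $|x|\le3/4$ and $y_1'\le y\le y_2'$. By Caccioppoli's inequality, for all large $\tau$,
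\[
\|u\|_{B_h\cap\{y<y_1\}}\le C\big(e^{2\eta\tau}\|u\|_{\mathcal S}+e^{-3\eta\tau}\|u\|_\CC\big).
\]
If $\|u\|_{\mathcal S}=0$, let $\tau\to\infty$. Otherwise choose $e^{5\eta\tau}=\|u\|_\CC/\|u\|_{\mathcal S}$. If this $\tau$ is too small to be allowed, then $\|u\|_\CC\le C\|u\|_{\mathcal S}$ and the claim is trivial. This bounds $u$ on $B_h\cap\{y<y_1\}$. The reflection $y\mapsto-y$ preserves the hypotheses and gives the bound on $B_h\cap\{y>y_2\}$. The rest of $B_h$ lies in $\overline{\mathcal S}$.
\end{proof}

\begin{lemma}\label{scale}
Let $A$ be $(M,V)$-layered in $Q$ and let $|c|\le M$. There are $\lambda_1,V_1$, depending only on $n,\lambda_0,M,V$, such that for all $\delta,r_0>0$ there is $\ell_0=\ell_0(n,M,\delta,r_0)$ with the following property. If $B_{r_0}(z_0)\subset Q$ and $\ell\le\ell_0$, a substitution
\[
z=z_0+\ell(x',y'+P\cdot x'),\qquad|P|\le M,
\]
turns \eqref{eq} into an equation of the same form in $\CC$ with $|c|\le1$. Its leading matrix extends to a normalized $(\delta,V_1)$-layered matrix with ellipticity constant $\lambda_1$, whose interfaces in $\CC$ are the images of those of $A$.
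\end{lemma}

\begin{proof}
Let $z_0=0$ and $I=\{s:|g_s(0)|\le(4M+1)\ell\}$. For $s,s'\in I$ the function $v=g_s-g_{s'}$ has constant sign. Taylor's formula with step $\sqrt\ell$ gives
\[
|\nabla v(0)|\le\ell^{-1/2}|v(0)|+M\ell^{1/2}\le C\sqrt\ell.
\]
Here and below $C=C(n,M)$. Let $P=\nabla g_{s'}(0)$ for one $s'\in I$, or $P=0$ if $I$ is empty. In the new variables the interfaces are the graphs of $\tilde g_s(x')=\ell^{-1}g_s(\ell x')-P\cdot x'$. In $B_2'$ they satisfy $|\tilde g_s|>1$ if $s\notin I$, and $|\nabla\tilde g_s|+|\nabla^2\tilde g_s|\le C\sqrt\ell$ if $s\in I$.

Keep only those $s\in I$ with $|\tilde g_s(0)|\le3/4$; they form an interval. For small $\ell$, the retained functions satisfy $|\tilde g_s|<1$ in $B_2'$, and the discarded graphs do not meet $\CC$. Compose the retained functions with a fixed smooth map $\RR^{n-1}\to B_2'$ that has bounded derivatives and is the identity on $B_1'$. Add the constants $-1$ and $1$ at the ends of the family, and let $\tilde S$ be the associated function.

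The new leading matrix is congruent to $A$ through a constant matrix bounded, with its inverse, by $1+M$. So in $\CC$ it satisfies \eqref{bv} with right side $C(\ell|z-z'|+|\tilde S(z)-\tilde S(z')|)$. Extend it to $\Sigma$ as $\bA(z,\tilde S(z))$, with $\bA$ constructed as in \eqref{ext}. This only enlarges $C$. Finally, multiply the parameter $s$ by $C$, and repeat the top interface until the parameter interval has length $V_1=CV$.
\end{proof}

\begin{cor}\label{unique}
Let $A$ be layered in $Q$, let $u$ solve \eqref{eq} in $Q$, and let $z_0\in Q$ lie on an interface. If $u$ vanishes on one side of this interface near $z_0$, then $u$ vanishes in a neighborhood of $z_0$.
\end{cor}

\begin{proof}
After Lemma \ref{scale} the interface lies in $\{|y|\le\delta\}$. Apply Theorem \ref{three} with $(y_1,y_2)=(h/2,h)$ or $(-h,-h/2)$.
\end{proof}

To propagate smallness along the layers as well, we need some room between the interfaces. We consider two types of layered matrices:
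\begin{itemize}
\item[(a)] the family $(g_s)$ has at most $m$ distinct members, which may touch;
\item[(b)] the $g_s$ are constants and lie in a closed nowhere dense subset of $\RR$.
\end{itemize}

\begin{theo}\label{prop}
Let $A$ be $(M,V)$-layered in a bounded cylinder $Q$ and of type {\rm(a)} or {\rm(b)}, and let $|c|\le M$. For every ball $B\subset Q$ and every compact set $K\subset Q$ there are $C$ and $\alpha\in(0,1)$ such that all solutions of \eqref{eq} in $Q$ satisfy
\[
\|u\|_K\le C\|u\|_B^\alpha\|u\|_Q^{1-\alpha}.
\]
For type {\rm(a)}, $C$ and $\alpha$ depend only on $n,\lambda_0,M,V,m,Q,B,K$.
\end{theo}

\begin{proof}
For a Lipschitz matrix this is \cite[Theorem 5.1]{ARRV}, with constants depending on the ellipticity and Lipschitz constants, on $\|c\|_\infty$ and on the geometry. In general, by a finite chain of balls, it suffices to prove
\begin{equation}\label{balls}
\|u\|_{B_{2r}(z_0)}\le C\|u\|_{B_r(z_0)}^\alpha\|u\|_Q^{1-\alpha}
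\end{equation}
whenever $B_{r_0}(z_0)\subset Q$ and $r$ is small in terms of $r_0$ and the data.

Let $h$ and $\delta$ be given by Theorem \ref{three} for $\lambda_1,V_1$, and let $h'=h/(2(1+M)^2)$. For type (a), decrease $\delta$ so that $\delta\le h'/(4(m+1))$. Apply Lemma \ref{scale} with $\ell=2(1+M)r/h$. The image of $B_{2r}(z_0)$ is contained in $B_h$, and the image of $B_r(z_0)$ contains $B_{h'}$.

There is an open interval $J\subset(-h'/2,h'/2)$ such that $B_1'\times J$ meets no interface. For type (b) this holds because $P=0$ and the heights of the interfaces are nowhere dense. For type (a), the values $\tilde g_s(0)$ leave free a subinterval of $(-h'/2,h'/2)$ of length $h'/(m+1)$, and we take its middle half.

By \eqref{bv} the leading matrix is Lipschitz in $B_1'\times J$. The result for Lipschitz matrices carries smallness from a ball in $B_{h'}\cap(B_1'\times J)$ to $B'_{7/8}\times(y_1,y_2)$, where $(y_1,y_2)$ is the middle third of $J$. Theorem \ref{three} carries it from there to $B_h$. This proves \eqref{balls}.
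\end{proof}

\section{Null controllability}\label{null}

Let $\Omega\subset\RR^n$ be a bounded connected $C^{1,1}$ domain, and let $A$ satisfy \eqref{ell} in $\Omega$. We call $A$ a \emph{composite} if $\overline\Omega$ is covered by finitely many $C^{1,1}$ charts $\Psi$ with the following properties. The image of the chart is a bounded cylinder $Q$. The image of its part in $\Omega$ is either $Q$ or the upper half $Q\cap\{y>0\}$. On that set the transformed matrix $|\det D\Psi|^{-1}D\Psi\,A\,D\Psi^T$ is layered of type (a) or (b), with $g_s\ge0$ in the second case.

For example, $A$ may be Lipschitz in each of finitely many disjoint $C^{1,1}$ inclusions and in their complement, in the sense of Remark \ref{examples}(ii). The inclusions may touch each other and $\partial\Omega$.

\begin{theo}\label{control}
Let $A$ be a composite and let $\omega\subset\Omega$ be open and nonempty. There is a constant $C$ such that
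\begin{equation}\label{spectral}
\|w\|_\Omega\le Ce^{C\sqrt\mu}\|w\|_\omega
\end{equation}
for every linear combination $w$ of Dirichlet eigenfunctions of $-\LL$ with eigenvalues at most $\mu$. Consequently, for every $T>0$ and $v_0\in L^2(\Omega)$ there is a control $f$ with $\|f\|_{(0,T)\times\omega}\le Ce^{C/T}\|v_0\|_\Omega$ such that the solution of
\[
\partial_tv-\LL v=\mathbf 1_\omega f\ \text{ in }(0,T)\times\Omega,\qquad v=0\ \text{ on }(0,T)\times\partial\Omega,\qquad v(0)=v_0
\]
satisfies $v(T)=0$. If all charts are of type {\rm(a)}, then $C$ depends only on $\Omega$, $\omega$, the charts and $\lambda_0,M,V,m$.
\end{theo}

\begin{proof}
We follow \cite{LR}. Write $w=\sum c_k\varphi_k$, with orthonormal eigenfunctions $\varphi_k$ and eigenvalues $\mu_k\le\mu$. In $\OO=(-3,3)\times\Omega$ put
\[
U(\sigma,z)=\sum c_k\frac{\sinh(\sigma\sqrt{\mu_k})}{\sqrt{\mu_k}}\varphi_k(z).
\]
Then $\partial_\sigma^2U+\LL U=0$, and $U=0$ on $(-3,3)\times\partial\Omega$. By orthogonality,
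\begin{equation}\label{growth}
\|w\|_\Omega\le\|U\|_{(1,2)\times\Omega},\qquad H:=\|U\|_\OO+\|w\|_\Omega\le Ce^{3\sqrt\mu}\|w\|_\Omega.
\end{equation}

In each chart, the matrix of $\partial_\sigma^2+\LL$ is layered of the same type as that of $\LL$, with $\sigma$ as one more tangential variable. In a boundary chart, extend $U$ oddly in $y$. The extension solves the equation whose matrix for $y<0$ is the reflected one, conjugated by $\operatorname{diag}(1,\dots,1,-1)$. This matrix is again layered of the same type. Its interfaces are the graphs of $-g_s$, the plane $y=0$ with a parameter interval as long as a bound for the norm of the matrix, and the graphs of $g_s$. So Theorem \ref{prop} applies in all charts. Since $\Omega$ is connected, finitely many applications give, for any ball $B\subset\OO$,
\begin{equation}\label{global}
\|U\|_{(1,2)\times\Omega}\le C\|U\|_B^\alpha H^{1-\alpha}.
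\end{equation}

Take a ball $\omega'\subset\omega$ and let $\OO'=(-1,1)\times\omega'$. Since $U=0$ and $\partial_\sigma U=w$ at $\sigma=0$, the function $U_+=\mathbf 1_{\sigma>0}U\in H^1(\OO')$ satisfies
\[
(\partial_\sigma^2+\LL)U_+=\partial_\sigma(\mathbf 1_{\sigma>0}w).
\]
Let $U_0\in H^1_0(\OO')$ solve the same equation, so that $\|U_0\|_{\OO'}\le C\|w\|_\omega$. Then $U_+-U_0$ solves the homogeneous equation in $\OO'$ and equals $-U_0$ for $\sigma<0$. Use Theorem \ref{prop} inside $\OO'$ to pass from a ball in $\{\sigma<0\}$ to a ball $B$ in $\{\sigma>0\}$. This gives $\|U\|_B\le C\|w\|_\omega^{\alpha'}H^{1-\alpha'}$ for some $\alpha'\in(0,1)$. Together with \eqref{growth} and \eqref{global}, this proves \eqref{spectral}.

Finally, for a nonnegative selfadjoint operator, an inequality of the form \eqref{spectral} implies null controllability in every time $T$ with cost at most $C'e^{C'/T}$, where $C'$ depends only on $C$. See \cite{LR} and, for the cost, \cite{MiL}.
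\end{proof}

\section{Appendix: nonsummable jumps}

By Remark \ref{examples}(i) and Corollary \ref{unique}, summable jumps give uniqueness across the limit plane. We show that no weaker condition on the sizes of the jumps suffices. The exchange of modes, and the correction of the matrix used below, follow the constructions of \cite{Pl}, \cite{MiK} and \cite{Ma}.

\begin{theo}\label{counter}
Let $n\ge3$ and let $j_l>0$ satisfy $\sum_lj_l=\infty$. There exist a sequence $y_l\uparrow0$ and a symmetric matrix $A=A^0(y)+A^1(z)$, with $\frac12I\le A\le17I$, such that:
\begin{itemize}
\item[(i)] $A^0$ is constant on each component of the complement of $\{0,y_1,y_2,\dots\}$, and its jump at $y_l$ has norm at most $j_l$;
\item[(ii)] $A^1$ is smooth, with bounded derivatives of all orders;
\item[(iii)] $\dive(A\nabla u)=0$ has a weak solution $u\in C^1(\RR^n)$ that vanishes for $y\ge0$, but not in a neighborhood of any point of $\{y=0\}$.
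\end{itemize}
\end{theo}

\begin{proof}
Let $k_0$ be large. Take adjacent intervals $I_{k_0},J_{k_0},I_{k_0+1},J_{k_0+1},\dots$, in increasing order and accumulating at $0$, with $|I_k|=|J_k|=2^{-k/2}$. Put $\xi_k=2^k$, and let $i(k)\in\{1,2\}$ have the parity of $k$. Define $A^0=\operatorname{diag}(a_1,a_2,1,\dots,1)$, with $a_{i(k)}=16$ and $a_{i(k+1)}=1$ on $I_k$. Inside $J_k$, exchange these two values by finitely many jumps within $[1,16]$, the $l$-th jump overall having norm at most $j_l$. This is possible because every tail of $\sum j_l$ diverges. Extend $A^0$ as a constant to the left of $I_{k_0}$, and let $A^0=I$ for $y>0$.

On $I_{k-1}\cup J_{k-1}\cup I_k$, let $f_k$ solve $f_k''=\xi_k^2a_{i(k)}f_k$ and be a positive multiple of $e^{-4\xi_ky}$ on $I_k$. The quotient $r=-f_k'/(\xi_kf_k)$ satisfies $r'=\xi_k(r^2-a_{i(k)})$, so it stays in $[1,4]$ as $y$ decreases. Hence $f_k$ is positive and decreasing. Let $m_k$ be the midpoint of $I_k$, and normalize successively so that $f_{k+1}(m_k)=f_k(m_k)=:M_k$. If $b_k$ is the right endpoint of $I_k$, then on $I_k$
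\[
f_{k+1}(y)=f_{k+1}(b_k)\big(\cosh(2\xi_k(b_k-y))+r_k\sinh(2\xi_k(b_k-y))\big),\qquad r_k\in[1,4].
\]
Therefore
\begin{equation}\label{ratio}
\tfrac14e^{2\xi_k(y-m_k)}\le f_{k+1}/f_k\le4e^{2\xi_k(y-m_k)}\qquad\text{on }I_k.
\end{equation}

Let $\chi_k$ be a smooth cutoff that rises from $0$ to $1$ inside the first quarter of $I_{k-1}$ and returns to $0$ inside the last quarter of $I_k$, with $|\chi_k^{(\nu)}|\le C_\nu2^{k\nu/2}$. For $k=k_0$ there is no rise, and $f_{k_0}$ is continued as an exponential. Define
\[
u=\sum_{k\ge k_0}\chi_k(y)f_k(y)\cos(\xi_kx_{i(k)})\quad\text{for }y<0,\qquad u=0\quad\text{for }y\ge0.
\]
By \eqref{ratio} and monotonicity, $|u|+|\nabla u|\le C2^kM_{k-1}$ on $I_k\cup J_k$ for $k>k_0$, and $M_k\le M_{k-1}\exp(-2^{k/2})$. So $u\in C^1(\RR^n)$.

For $y<0$, the expression $\dive(A^0\nabla u)$ vanishes except in the first and last quarters of the intervals $I_k$. In such a quarter, after exchanging $x_1$ and $x_2$ if necessary,
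\[
u=f(y)\cos(\xi x_1)+g(y)\cos(\xi'x_2),\qquad\dive(A^0\nabla u)=h(y)\cos(\xi'x_2).
\]
Here $f$ belongs to the mode that is not being cut off, $\{\xi,\xi'\}=\{\xi_k,\xi_{k+1}\}$, and $h$ is compactly supported in the interior of the quarter. By \eqref{ratio}, the derivatives of order $\nu\ge0$ of $g/f$ and $h/f$ are bounded by $C_\nu2^{k(\nu+2)}\exp(-2^{k/2-1})$.

Write $s_1,c_1$ for the sine and cosine of $\xi x_1$, and $s_2,c_2$ for those of $\xi'x_2$. In this quarter set
\[
A^1_{11}=\frac{hc_1c_2}{f\xi^2}-\frac{2hgs_2^2}{f^2\xi^2},\qquad A^1_{12}=A^1_{21}=\frac{2hs_1s_2}{f\xi\xi'},
\]
and let all other entries vanish. Outside these quarters let $A^1=0$. Then
\[
A^1\nabla u=\Big(-\frac h\xi s_1c_1c_2,\ -\frac{2h}{\xi'}s_1^2s_2,\ 0,\dots,0\Big),\qquad\dive(A^1\nabla u)=-hc_2.
\]
Thus $\dive(A\nabla u)=0$ in each layer. The normal flux $\partial_yu$ is continuous and $\nabla u\to0$ uniformly as $y\uparrow0$, so the equation holds weakly in $\RR^n$. All derivatives of $A^1$ tend to zero uniformly as $y\uparrow0$, which gives (ii), and $|A^1|\le1/2$ if $k_0$ is large. Finally, $u=f_{k+1}(y)\cos(\xi_{k+1}x_{i(k+1)})$ for $y\in J_k$, which completes the proof of (iii).
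\end{proof}

\end{document}
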